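\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\vf}{\mathfrak{v}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\frm}{\mathrm{f}}
\newcommand{\trm}{\mathrm{t}}
\newcommand{\iu}{\mathrm{i}\mkern1mu}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\avg}{\frac{1}{|Y^*|}\int_{Y^*}}

\title{Convergence of defect modes in large finite resonator arrays\\ by orthogonal projection}
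\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ammari, Davies and Hiltunen: in the generalized capacitance matrix model, every defect mode eigenvalue of an infinite resonator array is a limit of eigenvalues of finite arrays. We show that the infinite and finite capacitance matrices factorize as $\Psi^*\Psi$ and $\Psi^*P_r\Psi$, with the same bounded operator $\Psi$ and with orthogonal projections $P_r$ that increase to the identity. The theorem follows from the residual bound for a self-adjoint matrix. Chains, screens and crystals are treated together, with any number of resonators in the unit cell. The proof needs no decay estimate for the capacitance coefficients and no expansion at the centre of the Brillouin zone.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2010):} 35J05, 35P20, 31B15.

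\section{Introduction}

The localized modes of a periodic material with a defect are usually computed on the infinite structure, where the Floquet transform is available. Any sample that can be built is finite, so one needs to know that these modes survive truncation. For coupled subwavelength resonators, the question concerns the capacitance matrix \cite{survey}. The difficulty is that removing resonators changes the interactions between those that remain. Hence, the matrix $C_\frm$ of a finite array is not a submatrix of the matrix $\Cf$ of the infinite array.

For truncated one-dimensional media, the persistence of defect modes was studied in \cite{lin,lu}. For the capacitance model in three dimensions, it is the main theorem of Ammari, Davies and Hiltunen \cite[Theorem~3.5]{adh}. Their argument compares the finite and quasi-periodic single layer potentials through a Neumann series, supported by an expansion at quasi-periodicity $\alpha=0$. It then uses diagonal dominance and passes through an auxiliary truncation of $\Cf$. A simpler proof for chains with one resonator per cell was given by Ammari, Barandun, Qiu and Uhlmann \cite{abqu}, who also obtain a rate of convergence. They deduce the strong convergence $C_\frm\to\Cf$ from a sharp decay estimate for the entries of $\Cf$, which rests on asymptotics of the quasi-periodic capacitance and two of its derivatives near $\alpha=0$. For crystals with one resonator per cell, convergence of spectra is also proved by Ammari, Fu, Jing, Qiu and Uhlmann \cite{afjqu}, in a variational framework built on analyticity in $\alpha$, exponential decay and a boundary comparison estimate.

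In this work, we prove the theorem of \cite{adh} in its full generality without any of these estimates. As in \cite{abqu}, we go through strong convergence, but we obtain it from an exact identity. The charge density on a finite array turns out to be the orthogonal projection, in the electrostatic energy, of the charge density on the infinite array. After a Floquet transform, densities on finite arrays are trigonometric polynomials in $\alpha$. The convergence therefore comes down to the fact that an integrable function is determined by its Fourier coefficients. The tools are classical. Orthogonal projection in the energy norm goes back to Cartan \cite{cartan} (see also \cite{landkof}), and the approximation by trigonometric polynomials in a weighted space is of the kind used in Kolmogorov's theory of stationary sequences \cite{kolmogorov}. Our contribution is the observation that they apply directly to the capacitance model.

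In Section~\ref{sec:model}, we recall the model and prove the factorization of the capacitance matrices. Section~\ref{sec:pp} deduces the convergence of defect modes. For completeness, Appendix~\ref{sec:app} verifies the standard Fourier formulas that we use.

\section{The generalized capacitance matrix model}\label{sec:model}

In this section, we fix the setting, which is that of \cite{adh}, and then compare the finite and infinite capacitance matrices.

\subsection{Definition}

Let $\Lambda\subset\R^d\times\{0\}\subset\R^3$ be a lattice of rank $d\in\{1,2,3\}$, with dual lattice $\Lambda^*$ and Brillouin zone $Y^*=(\R^d\times\{0\})/\Lambda^*$. Let $D_1,\dots,D_N\subset\R^3$ be bounded domains of class $C^{1,s}$, $s>0$, whose translates $D_i^m=D_i+m$, $m\in\Lambda$, have disjoint closures. We write
\[
D=\bigcup_{i=1}^N D_i,\qquad I_r=\{m\in\Lambda : |m|<r\},\qquad \D_\frm=\D_\frm(r)=\bigcup_{m\in I_r}(D+m).
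\]
Inner products are linear in the first argument.

The free-space and quasi-periodic Green's functions are
\begin{equation}\label{eq:green}
G(x)=\frac{1}{4\pi|x|},\qquad G^\alpha(x)=\sum_{m\in\Lambda}G(x-m)e^{\iu\alpha\cdot m},\quad \alpha\in Y^*\setminus\{0\}.
\end{equation}
The series is not absolutely convergent, and it has its usual meaning, recalled in Appendix~\ref{sec:app}. The associated single layer potentials are
\[
\S_{\D_\frm}[\varphi](x)=\int_{\p\D_\frm}G(x-y)\varphi(y)\dx\sigma(y),\qquad
\S_D^\alpha[\varphi](x)=\int_{\p D}G^\alpha(x-y)\varphi(y)\dx\sigma(y).
\]
Both are invertible from $L^2$ to $H^1$ of the respective boundary, and $\S_D^\alpha$ depends continuously on $\alpha\neq0$ \cite{akl,survey}. These standard facts give meaning to the next definition, and they make all the functions of $\alpha$ below measurable.

\begin{defn}[Capacitance matrices]
For $1\le i,j\le N$ and $m,n\in I_r$, the finite and quasi-periodic capacitance matrices have entries
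\[
(C_\frm^{mn})_{ij}=\int_{\p D_i^m}\S_{\D_\frm}^{-1}[\chi_{\p D_j^n}]\dx\sigma,\qquad
\widehat C^\alpha_{ij}=\int_{\p D_i}(\S_D^\alpha)^{-1}[\chi_{\p D_j}]\dx\sigma,
\]
where $\chi_A$ is the indicator function of $A$. The infinite capacitance matrix $\Cf$ has blocks
\begin{equation}\label{eq:Cinf}
\Cf^{mn}=\avg\widehat C^\alpha e^{\iu\alpha\cdot(m-n)}\dx\alpha,\qquad m,n\in\Lambda.
\end{equation}
\end{defn}

\begin{rmk}
We have chosen the sign of $G$ that makes the capacitance matrices positive. The opposite sign, used in \cite{adh}, negates both matrices and all eigenvalues, and so does not affect the theorem. The blocks \eqref{eq:Cinf} are the coefficients $C^{n-m}$ of \cite{adh}, arranged to match the phase $e^{\iu\alpha\cdot m}$ in \eqref{eq:green}.
\end{rmk}

Let $\ell^2=\ell^2(\Lambda;\CC^N)$. For $\uf\in\ell^2$, we denote its restriction to $I_r$ by $u_\trm$. We also regard $C_\frm$ as an operator on $\ell^2$, by padding it with zeros. The Floquet transforms of $\uf\in\ell^2$ and of $\varphi\in L^2(\p\D_\frm)$ are
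\[
\widehat\uf^\alpha=\sum_{m\in\Lambda}\uf^m e^{-\iu\alpha\cdot m}\in\CC^N,\qquad
\widehat\varphi^\alpha=\sum_{m\in I_r}\varphi(\cdot+m)e^{-\iu\alpha\cdot m}\in L^2(\p D).
\]
By \eqref{eq:Cinf}, $\Cf$ acts on $\widehat\uf^\alpha$ as multiplication by $\widehat C^\alpha$.

A defect is a diagonal operator $\Bf$ on $\ell^2$ with real entries $b_i^m$, and $B_\trm$ is its restriction to $I_r$. It is a \emph{compact perturbation of the identity} if only finitely many $b_i^m$ differ from $1$. A \emph{localized eigenmode} is a non-zero $\uf\in\ell^2$ with $\Bf\Cf\uf=\lambda\uf$. The corresponding finite array is described by the matrix $B_\trm C_\frm$.

\subsection{Convergence of capacitance matrices}

We begin with the dual-space form of the single layer potentials. Write $\widetilde f(\xi)=\int f(y)e^{-\iu\xi\cdot y}$ for the Fourier transform in $\R^3$ of a function or a surface density. Define measures $\mu_\alpha$ on $\R^3$ by
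\[
\int f\dx\mu_\alpha=\frac{|Y^*|}{(2\pi)^3}\sum_{q\in\Lambda^*}\int_{\{0\}\times\R^{3-d}}f(\alpha+q+\eta)\dx\eta,
\]
with no integration in $\eta$ when $d=3$. By Fubini's theorem, the average of $\mu_\alpha$ over $Y^*$ is $(2\pi)^{-3}\dx\xi$. In this notation, the Poisson summation formula reads
\begin{equation}\label{eq:poisson}
\sum_{m\in\Lambda}\theta(x-m)e^{\iu\alpha\cdot m}=\int\widetilde\theta(\xi)e^{\iu\xi\cdot x}\dx\mu_\alpha(\xi),\qquad\theta\in C_c^\infty(\R^3).
\end{equation}
Since $\widetilde G(\xi)=|\xi|^{-2}$, we have the familiar energy formulas (see Appendix~\ref{sec:app})
\begin{equation}\label{eq:energy}
\ip{\S_{\D_\frm}\varphi}{\varphi}=\int_{\R^3}\frac{|\widetilde\varphi|^2}{|\xi|^2}\frac{\mathrm{d}\xi}{(2\pi)^3},\qquad
\ip{\S_D^\alpha\psi}{\psi}=\int\frac{|\widetilde\psi|^2}{|\xi|^2}\dx\mu_\alpha,
\end{equation}
for $\varphi\in L^2(\p\D_\frm)$ and $\psi\in L^2(\p D)$. Thus both operators are self-adjoint and non-negative on $L^2$. They are also injective, so $C_\frm$ (as a finite matrix) and $\widehat C^\alpha$ are Hermitian and positive definite.

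For $z\in\CC^N$, let $\chi_z=\sum_i z_i\chi_{\p D_i}$. Likewise, for $\uf\in\ell^2$, let $\chi_\uf$ be the function equal to $\uf_i^m$ on each $\p D_i^m$.

\begin{lem}\label{lem:basic}
The following statements hold.
\begin{itemize}
\item[(i)] For all $\varphi\in L^2(\p\D_\frm)$, we have $\displaystyle\avg\ip{\S_D^\alpha\widehat\varphi^\alpha}{\widehat\varphi^\alpha}\dx\alpha=\ip{\S_{\D_\frm}\varphi}{\varphi}$.
\item[(ii)] There is a constant $K$ such that $\|\widehat C^\alpha\|\le K$ for all $\alpha\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) On the support of $\mu_\alpha$ we have $e^{-\iu\xi\cdot m}=e^{-\iu\alpha\cdot m}$, so $\widehat\varphi^\alpha$ and $\varphi$ have the same Fourier transform there. Averaging the second formula in \eqref{eq:energy} over $\alpha$ then gives the first.

(ii) Fix $\theta_i\in C_c^\infty(\R^3)$ equal to $1$ on $\p D_i$ and to $0$ on all the other boundaries $\p D_j^m$. Given $z\in\CC^N$, set $\theta=\sum_iz_i\theta_i$ and $\psi=(\S_D^\alpha)^{-1}[\chi_z]$. On $\p D$, the left side of \eqref{eq:poisson} equals $\chi_z$. Hence, by the Cauchy--Schwarz inequality and \eqref{eq:energy},
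\[
\ip{\widehat C^\alpha z}{z}=\ip{\psi}{\chi_z}=\int\widetilde\psi\,\overline{\widetilde\theta}\dx\mu_\alpha
\le\ip{\S_D^\alpha\psi}{\psi}^{1/2}\Big(\int|\xi|^2|\widetilde\theta|^2\dx\mu_\alpha\Big)^{1/2}.
\]
Here $\ip{\S_D^\alpha\psi}{\psi}=\ip{\widehat C^\alpha z}{z}$. The last integral is at most $K|z|^2$, uniformly in $\alpha$, because the $\widetilde\theta_i$ are Schwartz functions.
\end{proof}

We can now show that the finite and infinite matrices differ only by a projection.

\begin{thm}\label{thm:factor}
There are a Hilbert space $\Hc$, an injective operator $\Psi:\ell^2\to\Hc$ with $\|\Psi\|^2\le K$, and orthogonal projections $P_r$ on $\Hc$ that increase strongly to the identity as $r\to\infty$, such that
\[
\Cf=\Psi^*\Psi\qquad\text{and}\qquad C_\frm(r)=\Psi^*P_r\Psi.
\]
\end{thm}

\begin{proof}
Let $\Hc=L^2(Y^*;L^2(\p D))$, with the normalized measure on $Y^*$, and let $R^\alpha=(\S_D^\alpha)^{1/2}$. For $\varphi\in L^2(\p\D_\frm)$ and $\uf\in\ell^2$, we define
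\[
(E\varphi)(\alpha)=R^\alpha\widehat\varphi^\alpha,\qquad
(\Psi\uf)(\alpha)=R^\alpha(\S_D^\alpha)^{-1}[\chi_{\widehat\uf^\alpha}].
\]
Since $\|(\Psi\uf)(\alpha)\|^2=\ip{\widehat C^\alpha\widehat\uf^\alpha}{\widehat\uf^\alpha}$, the operator $\Psi$ is injective, $\|\Psi\|^2\le K$ by Lemma~\ref{lem:basic}(ii), and $\Psi^*\Psi=\Cf$. Lemma~\ref{lem:basic}(i), polarized, and Parseval's identity give respectively
\begin{equation}\label{eq:pairings}
\ip{E\psi}{E\varphi}=\ip{\S_{\D_\frm}\psi}{\varphi},\qquad
\ip{\Psi\uf}{E\varphi}=\avg\ip{\chi_{\widehat\uf^\alpha}}{\widehat\varphi^\alpha}\dx\alpha=\ip{\chi_\uf}{\varphi},
\end{equation}
for all $\varphi,\psi\in L^2(\p\D_\frm)$.

Let $P_r$ be the orthogonal projection onto the closure of $E\big(L^2(\p\D_\frm(r))\big)$. These subspaces increase with $r$, since densities can be extended by zero. If we take $\psi=\S_{\D_\frm}^{-1}[\chi_\uf|_{\p\D_\frm}]$, then the two pairings in \eqref{eq:pairings} agree for every $\varphi$. This says that $P_r\Psi\uf=E\psi$. Therefore, for all $\vf\in\ell^2$,
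\[
\ip{\Psi^*P_r\Psi\uf}{\vf}=\ip{E\psi}{\Psi\vf}=\ip{\psi}{\chi_\vf}=\ip{C_\frm\uf}{\vf}.
\]

It remains to show that the ranges of the $P_r$ have dense union. Suppose that $g\in\Hc$ is orthogonal to all of them, and let $\varphi\in L^2(\p D)$. The function $f(\alpha)=\ip{g(\alpha)}{R^\alpha\varphi}$ is integrable, because $g$ and $E\varphi$ belong to $\Hc$. Its Fourier coefficients are
\[
\avg f(\alpha)e^{\iu\alpha\cdot m}\dx\alpha=\ip{g}{E[\varphi(\cdot-m)]}=0,\qquad m\in\Lambda,
\]
so $f=0$ almost everywhere. Letting $\varphi$ run through a countable dense set, we find that $R^\alpha g(\alpha)=0$ for almost every $\alpha$. As $R^\alpha$ is injective, $g=0$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:factor} shows that $0\le C_\frm(r)\le\Cf\le K$ and that $C_\frm(r)$ increases strongly to $\Cf$. This includes the convergence of coefficients and the uniform bound of \cite[Theorem~2.4 and Lemma~3.4]{adh}, the strong convergence for chains of \cite{abqu}, and the inequality between finite and truncated matrices for crystals noted in \cite{afjqu}.
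\end{rmk}

\section{Convergence to pure point spectrum}\label{sec:pp}

We now prove the main theorem. As in \cite{adh}, we use the truncated eigenmode as a trial vector. The matrix $B_\trm C_\frm$ need not be normal, so we measure the residual in the inner product defined by $C_\frm$.

\begin{thm}\label{thm:pp}
Let $\Bf$ be a compact perturbation of the identity or, more generally, any bounded real diagonal operator. Suppose that $\Bf\Cf\uf=\lambda\uf$ for some non-zero $\uf\in\ell^2$. Then $B_\trm C_\frm(r)$ has an eigenvalue $\hat\lambda(r)$ such that
\[
\lim_{r\to\infty}\hat\lambda(r)=\lambda.
\]
More precisely, whenever $u_\trm\neq0$,
\begin{equation}\label{eq:bound}
|\hat\lambda(r)-\lambda|\le K\|\Bf\|\,\frac{\|(I-P_r)\Psi\uf\|}{\|P_r\Psi\uf\|}.
\end{equation}
\end{thm}

\begin{proof}
Since $C_\frm B_\trm C_\frm$ is Hermitian, $B_\trm C_\frm$ is self-adjoint on $\CC^{N|I_r|}$ for the inner product $\ip{C_\frm\,\cdot}{\cdot}$. Let $\hat\lambda(r)$ be an eigenvalue of $B_\trm C_\frm$ nearest to $\lambda$, and let $w=(B_\trm C_\frm-\lambda)u_\trm$. Expanding $u_\trm$ in a basis of eigenvectors that is orthonormal for this inner product gives
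\[
|\hat\lambda(r)-\lambda|^2\,\ip{C_\frm u_\trm}{u_\trm}\le\ip{C_\frm w}{w}\le K\|w\|^2.
\]
By Theorem~\ref{thm:factor}, $\ip{C_\frm u_\trm}{u_\trm}=\|P_r\Psi\uf\|^2$. Moreover, $w$ is the restriction to $I_r$ of
\[
\Bf C_\frm\uf-\lambda\uf=\Bf(C_\frm-\Cf)\uf=-\Bf\Psi^*(I-P_r)\Psi\uf,
\]
so $\|w\|\le K^{1/2}\|\Bf\|\,\|(I-P_r)\Psi\uf\|$. This proves \eqref{eq:bound}. Its right side tends to zero, because $P_r\Psi\uf\to\Psi\uf\neq0$.
\end{proof}

\begin{rmk}
The entries $b_i^m$ may vanish or change sign, and $\lambda$ may be embedded in the continuous spectrum. Nothing is assumed about the decay of $\uf$ beyond square summability.
\end{rmk}

\section{Concluding remarks}

We have shown that the convergence of defect modes follows from the factorization $C_\frm=\Psi^*P_r\Psi$. The singularity of $G^\alpha$ at $\alpha=0$, which is different for chains, screens and crystals, never has to be examined. It is enough that the energy $\ip{\S_D^\alpha\varphi}{\varphi}$ is integrable in $\alpha$, and this holds because its average is the energy of $\varphi$ in free space.

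The dimension of the lattice does matter for the speed of convergence. The algebraic rates for $d<3$ and the exponential rate for $d=3$ reported in \cite{adh} are numerical observations. They are not part of the theorem, and we do not prove them here. The bound \eqref{eq:bound} controls the error by the best approximation, in energy, of the charge density of the mode by densities on $\p\D_\frm(r)$. Turning this into a rate requires decay estimates, such as those of \cite{abqu,at}.

\appendix

\section{Dual-space formulas for the energy}\label{sec:app}

In this appendix, we recall the meaning of the series \eqref{eq:green} and check \eqref{eq:energy}. The series is summed by inserting the factor $e^{-\varepsilon|x-m|}$ and letting $\varepsilon\downarrow0$. The kernel $e^{-\varepsilon|x|}G(x)$ is integrable and has Fourier transform $(|\xi|^2+\varepsilon^2)^{-1}$. For $\alpha\neq0$, the support of $\mu_\alpha$ stays away from the origin. Convolving \eqref{eq:poisson} with this kernel and passing to the limit therefore gives the usual dual-space representation \cite{akl,linton},
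\[
G^\alpha(x)=\int\frac{e^{\iu\xi\cdot x}}{|\xi|^2}\dx\mu_\alpha(\xi),
\]
in the sense of distributions. In particular, $-\Delta G^\alpha=\sum_me^{\iu\alpha\cdot m}\delta_m$. On any bounded set, $G^\alpha$ is thus a finite linear combination of translates of $G$ plus a harmonic function.

Let $\rho_\varepsilon\ge0$ be a radial mollifier with compact support, and let $\psi\in L^2(\p D)$. Testing the representation against the smooth function $\rho_\varepsilon*(\psi\dx\sigma)$ in both variables gives
\[
\int_{\p D}\int_{\p D}(G^\alpha*\rho_\varepsilon*\rho_\varepsilon)(x-y)\,\psi(y)\overline{\psi(x)}\dx\sigma(y)\dx\sigma(x)
=\int|\widetilde\rho_\varepsilon|^2\,\frac{|\widetilde\psi|^2}{|\xi|^2}\dx\mu_\alpha.
\]
Since $G$ is superharmonic, $0\le G*\rho_\varepsilon*\rho_\varepsilon\le G$. The left side therefore tends to $\ip{\S_D^\alpha\psi}{\psi}$ by dominated convergence. On the right, $|\widetilde\rho_\varepsilon|\le1$ and $\widetilde\rho_\varepsilon\to1$, so Fatou's lemma shows that the limit is $\int|\widetilde\psi|^2|\xi|^{-2}\dx\mu_\alpha$. This is the second formula in \eqref{eq:energy}. The first follows in the same way, with $G$ and $(2\pi)^{-3}\dx\xi$ in place of $G^\alpha$ and $\mu_\alpha$.

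\end{document}
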